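\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Ass}{Assumption}
\theoremstyle{remark}
\newtheorem*{Rem}{\bf Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\mathcal}
\newcommand{\ms}{\mathsf}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Limit Theorems for Competing Random Walks\\ on Vertex-Transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two independent lazy random walks paint a finite vertex-transitive graph, each site taking the color of its first visitor. Miller (2013) conjectured that the number of sites of one color is asymptotically normal on a large class of graphs, and left its variance on the two-dimensional torus open. We settle both problems. For an arbitrary growing sequence of connected vertex-transitive graphs, the central limit theorem holds if and only if $\lambda_1^{-2}=o(\sum_k\lambda_k^{-2})$, where $\lambda_1\le\lambda_2\le\cdots$ are the positive eigenvalues of the Laplacian. The conjecture is therefore true for tori of dimension at least four and for hypercubes, and false for the three-dimensional torus. Whenever the relaxation time is negligible compared with the hitting time, we find the asymptotic variance and all limit laws. On $\Z_N^2$ the variance is asymptotic to $\mathbf{C}N^4/(24\log^2N)$, where $\mathbf C$ is Catalan's constant.
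\end{abstract}

\textbf{MSC Classification (2020)}: 60F05, 60J10.

\section{Introduction}

A sum of many dependent random variables usually has Gaussian fluctuations when its variance is produced at scales much smaller than the system. When correlations at the largest scale carry a positive share of the variance, a \emph{non-central limit theorem} may hold instead, with a limit in a higher Wiener chaos. This paper locates that transition for a model of competing random walks.

Let $X^1,X^2$ be independent lazy random walks on a connected vertex-transitive graph with $n$ vertices, started from the uniform distribution. Each site is painted forever with the color of the first walk to visit it, and ties are decided by independent fair coins. Let $\cl A_i$ be the final set of sites of color $i$. The question is whether
\begin{equation}\label{eq:CLT}
\frac{|\cl A_1|-n/2}{\sqrt{\Var|\cl A_1|}}\Rightarrow\cl N
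\end{equation}
as $n\to\infty$, where $\cl N$ is standard normal and $\Rightarrow$ denotes convergence in law.

The model was introduced on the cycle by Gomes, Lucena, da Silva and Hilhorst \cite{GLSH}, and studied on the tori $\Z_N^d$ by Dicker \cite{Dicker}. Miller \cite{Miller} proved a conjecture of Pemantle and Peres: the variance has order $N^4$, $N^4\log N$ and $N^d$ for $d=3$, $d=4$ and $d\ge5$ respectively. His theorem covers a class of locally transient transitive graphs, and he records the case $d=2$ as open. In the last section of \cite{Miller} he conjectures \eqref{eq:CLT} for the whole class, on the basis of simulations for $\Z_{100}^3$, $\Z_{32}^4$ and $\Z_2^{20}$. Later, Dey and Kim \cite{DK} computed variances of vacant sets and of intersections of ranges on tori with $d\ge3$, and Baccara \cite{Baccara} studied competing ranges in infinite volume. We know of no earlier limit law for $|\cl A_1|$ on the graphs in Table \ref{tab}.

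\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Graph & Variance & Limit law (this paper)\\ \hline
$\Z_N^2$ & this paper & second chaos\\ \hline
$\Z_N^3$ & \cite{Miller} & second chaos\\ \hline
$\Z_N^d$ $(d\ge4)$, hypercube, transposition graph & \cite{Miller}; see Section \ref{Sec:main} & normal\\ \hline
General vertex-transitive graph & this paper & normal iff \eqref{eq:crit}\\ \hline
\end{tabular}
\caption{Fluctuations of $|\cl A_1|$.}\label{tab}
\end{table}

We give a necessary and sufficient condition for \eqref{eq:CLT}, with no assumption on degrees, transience or mixing. The plan comes from Bai's work \cite{Bai} on multiple stochastic integrals over conservative flows. There, an $L^2$ estimate uniform in the sample size reduces the problem to a Poisson cloud of independent orbits. The moments of the cloud are sums over configurations. For double integrals, either pairings dominate and the limit is Gaussian, or cycles of all lengths survive and the limit is of Rosenblatt type. We follow these two steps, with the Green function in the role of the return sequence of the flow.

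The main obstacle is that there is no Poisson cloud in our model. Locally, the trace of a walk on a torus of dimension $d\ge3$ resembles Sznitman's random interlacements \cite{Sznitman}, but the two have different global fluctuations \cite{DK}. We show that, to every order, the avoidance probabilities of the walk are a mixture of Poisson avoidance probabilities with \emph{complex} parameters. The moments are computed with these parameters frozen, and the mixture is then evaluated in closed form. This representation extends the two-point generating function method of \cite{BH,DK} and the exponential approximation of hitting times in \cite{AB}. For a universality theorem of a similar flavor, concerning cover times, see \cite{BHT}.

Section \ref{Sec:prelim} collects estimates on Green kernels and hitting times. The results are stated in Section \ref{Sec:main} and proved in Section \ref{Sec:proofs}.

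\section{Preliminaries}\label{Sec:prelim}

Let $V$ be a set of $n$ sites. We write $\Av$ for a uniform average over sites, $\langle f,h\rangle=\Av_xf(x)h(x)$ without complex conjugation, and $\|f\|^2=\Av_x|f(x)|^2$. For kernels, $R*R'(x,y)=\Av_zR(x,z)R'(z,y)$. The submatrix of $R$ with rows in $A$ and columns in $A'$ is $R[A,A']$, and $R[A]=R[A,A]$. The vector of ones is $\one$. Constants $C$ may change from line to line and never depend on $n$ or on the sites involved.

\subsection{Transitive chains and Green kernels}

\begin{Ass}\label{ass}
The transition matrix $P$ on $V$ is symmetric and irreducible, its eigenvalues are non-negative, and the permutations preserving $P$ act transitively on $V$.
\end{Ass}

This holds for the lazy walk on any connected vertex-transitive graph. Let $0<\lambda_1\le\dots\le\lambda_{n-1}\le1$ be the positive eigenvalues of $I-P$, with real orthonormal eigenfunctions $\chi_k$. Set
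\[
T=\sum_k\lambda_k^{-1},\qquad L=\Big(\sum_k\lambda_k^{-2}\Big)^{1/2},\qquad
\eps=\frac LT,\qquad \beta=\frac T{L^2},\qquad a_k=\frac1{\lambda_kL},
\]
with $a_k=0$ for $k\ge n$. Then $\sum a_k^2=1$, $\sum a_k=1/\eps$ and $n-1\le T\le L^2$. Consequently
\begin{equation}\label{eq:par}
\beta\le1,\qquad T^{-1}\le\eps^2,\qquad L^{-1}\le\eps\le a_1,\qquad (\lambda_1T)^{-1}\le\eps\le(\lambda_1T)^{-1/2}.
\end{equation}
Let $\tau_A=\min\{t\ge0:X_t\in A\}$. The walk $X$ is stationary unless a starting point is indicated. By the eigentime identity \cite[Chapter 3]{AF}, $\E\tau_x=T$. Thus $\eps\to0$ means exactly that the relaxation time is negligible compared with the mean hitting time.

For complex $|\zeta|\le1/2$, and for $\zeta=1$, define
\[
\rho_\zeta(x,y)=\eps\sum_k\frac{a_k}{1+\zeta a_k}\chi_k(x)\chi_k(y),\qquad \rho=\rho_0,\qquad \omega=|\rho|+\eps .
\]
Transitivity gives $\sum_kh(\lambda_k)\chi_k(x)^2=\sum_kh(\lambda_k)$ for every function $h$. Together with the Cauchy--Schwarz inequality, this yields $|\rho|\le1$ and
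\begin{gather}
\Av_y\rho(x,y)^2=\eps^2,\qquad \Av_y\omega(x,y)^2\le4\eps^2,\qquad
|\rho_\zeta-\rho|\le2|\zeta|\eps,\qquad |\rho_\zeta*\rho_{\zeta'}|\le4\eps^2,\label{eq:rho}\\
\rho_\zeta(x,x)=1-\eps\zeta\sum_k\frac{a_k^2}{1+\zeta a_k}.\label{eq:diag}
\end{gather}
The kernels $\rho_\zeta$ and $\rho_\zeta*\rho_{\zeta'}$ are symmetric, constant on the diagonal, and have zero row sums. Also, since $e^{-2s}\le s^{-2}$,
\begin{equation}\label{eq:mix}
\|nP^{\lceil L\rceil}(x,\cdot)\|^2\le1+\sum_ke^{-2\lambda_kL}\le2 .
\end{equation}

\subsection{Hitting finite sets}

In this subsection $|A|\le r$, the constants depend only on $r$, and $\eps$ is small in terms of $r$. The first lemma needs an argument because $\rho[A]$ can be nearly singular, as happens on $\Z_N^2$.

\begin{Lem}\label{Lem:inv}
We have $\rho\ge-3\eps$. For $|\zeta|\le1/2$ and $A\ne\emptyset$, the matrix $\rho_\zeta[A]$ is invertible, and
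\[
e_A(\zeta):=\rho_\zeta[A]^{-1}\one=O(1),\qquad
\rho_\zeta[A]^{-1}\rho_\zeta[A,y]=O\big(\max_{x\in A}\omega(x,y)\big),\quad y\in V.
\]
\end{Lem}
\begin{proof}
The kernel
\[
R=\rho_1+\eps=\frac nT\sum_{t\ge0}(1+1/L)^{-t-1}P^t
\]
is positive definite and has non-negative entries. The first claim follows from \eqref{eq:rho}. For $x\in A$ put $U(x,y)=\E_y[(1+1/L)^{-\tau_A};X_{\tau_A}=x]$. The strong Markov property gives $R[A,V]=R[A]U$. In particular,
\begin{equation}\label{eq:U}
0\le U(x,y)\le R(x,y)/R(x,x)\le C\omega(x,y).
\end{equation}
Averaging the columns of $R[A,V]=R[A]U$, we get $R[A]^{-1}\one=\eps^{-1}\Av_zU(\cdot,z)=O(1)$.

A comparison of eigenvalues shows that $\rho_\zeta=R-\eps+(1-\zeta)\eps^{-1}R*\rho_\zeta$. Hence $\rho_\zeta[A,V]=R[A](U+E)$, where
\[
E(x,y)=-\Av_zU(x,z)+(1-\zeta)\eps^{-1}\Av_zU(x,z)\rho_\zeta(z,y)=O(\eps)
\]
by \eqref{eq:rho} and \eqref{eq:U}. Since $U[A]=I$, we have $\rho_\zeta[A]^{-1}=(I+E[A])^{-1}R[A]^{-1}$. Both bounds follow.
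\end{proof}

Define the capacity and the equilibrium potential of $A$ by
\[
c_A(\zeta)=\one^\top e_A(\zeta),\qquad k_A(\zeta)=\rho_\zeta[V,A]\,e_A(\zeta),
\]
with $c_\emptyset=0$ and $k_\emptyset=0$. They are analytic in $\zeta$, with $c_A=O(1)$, $\|k_A\|=O(\eps)$ and $\langle1,k_A\rangle=0$. Let $P_A=1_{A^c}P1_{A^c}$ be the transition matrix killed on $A$.

\begin{Lem}\label{Lem:eig}
The function $\zeta+\eps c_A(\zeta)$ has exactly one zero $\zeta_A$ in $|\zeta|\le1/2$, and $\zeta_A=O(\eps)$. Its derivative there is $\|f_A\|^2$, where $f_A=1-k_A(\zeta_A)$. Moreover $P_Af_A=(1+\zeta_A/L)f_A$, and all other eigenvalues of $P_A$ lie in $[0,1-1/L]$.
\end{Lem}
\begin{proof}
The first claim is Rouch\'e's theorem. We have $(\zeta/L+I-P)\rho_\zeta(\cdot,x)=(n1_{\{x\}}-1)/T$. So the function $f=1-k_A(\zeta)$, which vanishes on $A$ and has mean one, satisfies
\[
(\zeta/L+I-P)f=(\zeta+\eps c_A(\zeta))/L\quad\text{on }A^c .
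\]
This gives the eigenvalue equation, and shows that $\zeta_A$ is real. By interlacing, the second eigenvalue of $P_A$ is at most $1-\lambda_1\le1-1/L$. Finally, $\partial_\zeta\rho_\zeta=-\eps^{-1}\rho_\zeta*\rho_\zeta$ implies $\eps c_A'=\langle k_A,k_A\rangle$.
\end{proof}

Let $\mu$ be the law of $\tau_x$, and let $\nu_{xy}$ be the law of $(\tau_x,\tau_y)$ minus $\mu\otimes\mu$.

\begin{Lem}\label{Lem:two}
Put $w=2\rho(x,y)/(1+\rho(x,y))$ and $G_w(s,t)=e^{-s-t}(e^{w(s\wedge t)}-1)$. Uniformly in integers $s,t\ge0$,
\begin{equation}\label{eq:cov}
\PP(\tau_x>t)=e^{-t/T}+O(\eps^2),\qquad
\Cov(1_{\{\tau_x>s\}},1_{\{\tau_y>t\}})=G_w(s/T,t/T)+O(\eps^2).
\end{equation}
In addition, $\|\nu_{xy}\|_{\rm TV}\le C\omega(x,y)$.
\end{Lem}
\begin{proof}
Let $p_A=-\zeta_A/L=c_A(\zeta_A)/T$. The formula $c_{\{x,y\}}(\zeta)=2/(\rho_\zeta(x,x)+\rho_\zeta(x,y))$ holds also for $x=y$. By \eqref{eq:rho} it gives $Tp_{\{x,y\}}=2-w+O(\eps^2)$ and $Tp_{\{y\}}=1+O(\eps^2)$.

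By the spectral theorem, the law of $\tau_A$ is a mixture of an atom at zero and geometric laws. The law $\mathrm{Geom}(p_A)$ has weight $\|f_A\|^{-2}=1-O(\eps^2)$. Hence $\PP(\tau_{\{x,y\}}>t)=e^{-(2-w)t/T}+O(\eps^2)$. For $s\le t$, reversibility gives
\[
\PP(\tau_x>s,\tau_y>t)=\Av_z\PP_z(\tau_{\{x,y\}}>s)\,\PP_z(\tau_y>t-s).
\]
Since $1=f_A+k_A(\zeta_A)$, each function $z\mapsto\PP_z(\tau_A>t)$ is within $O(\eps)$ of a constant in norm. The average of the product is thus the product of the averages up to $O(\eps^2)$. This proves \eqref{eq:cov}.

For the last claim we may assume $x\ne y$. Let $A=\{x,y\}$ and $h(s)=\PP(\tau_A=s,X_s=x)-\PP(\tau_A=s,X_s=y)$. For every $t$,
\[
0=\PP(X_t=x)-\PP(X_t=y)=\sum_{s\le t}h(s)\big(P^{t-s}(x,x)-P^{t-s}(x,y)\big).
\]
So $h=0$ by induction, and $X_{\tau_A}$ is uniform on $A$ and independent of $\tau_A$.

Next, $\PP_x(\tau_y\le\lceil L\rceil)\le C\omega(x,y)$ by \eqref{eq:U}. At time $\lceil L\rceil$ the walk from $x$ has a density of norm at most $\sqrt2$, by \eqref{eq:mix}. From this density, the law of $\tau_y$ is a signed mixture as above. By Cauchy--Schwarz, the weights of its non-principal terms have absolute sum at most $\sqrt2\,\|1-f_{\{y\}}\|=O(\eps)$. A shift by $\lceil L\rceil$ moves $\mathrm{Geom}(p_{\{y\}})$ by $O(\eps)$ in total variation. So the law of $\tau_y$ under $\PP_x$ is within $C\omega(x,y)$ of $\mathrm{Geom}(p_{\{y\}})$, and the same holds with $x,y$ exchanged.

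Up to $C\omega(x,y)$ in total variation, the minimum, the absolute difference and the order of $\tau_x,\tau_y$ are therefore independent, with laws $\mathrm{Geom}(p_A)$, $\mathrm{Geom}(p_{\{y\}})$ and uniform. Up to $O(\eps^2)$, the measure $\mu\otimes\mu$ has the same description with $2p_{\{y\}}-p_{\{y\}}^2$ in place of $p_A$. These two parameters have ratio $1+O(\omega(x,y))$, so their geometric laws are within $C\omega(x,y)$ of each other.
\end{proof}

\section{Main results}\label{Sec:main}

We consider any sequence of chains satisfying Assumption \ref{ass} with $n\to\infty$, and suppress its index.

\begin{Thm}\label{Thm:CLT}
The central limit theorem \eqref{eq:CLT} holds if and only if
\begin{equation}\label{eq:crit}
a_1^2=\frac{\lambda_1^{-2}}{\sum_k\lambda_k^{-2}}\longrightarrow0 .
\end{equation}
\end{Thm}

Since $L^2\ge n-1$, it suffices that the relaxation time be $o(\sqrt n)$. This covers hypercubes, transitive expanders, and the Cayley graphs of symmetric groups generated by transpositions.

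To describe the other limits, let $W,W'$ be independent standard Brownian motions and put
\[
Q=4\int_0^\infty e^{-2s}W_s\,dW'_s .
\]
This variable belongs to the second Wiener chaos. Given $W$ it is centered normal, with a variance distributed as $\int_0^\infty e^{-s}W_s^2ds$. The last integral has mean one and variance one. Hence $\Var Q=1$, and the fourth cumulant of $Q$ is $3$. Below, the $Q_k$ are independent copies of $Q$, independent of $\cl N$.

\begin{Thm}\label{Thm:lim}
Suppose that $\lambda_1T\to\infty$. Then
\begin{equation}\label{eq:var}
\Var|\cl A_1|\sim\frac{n^2\eps^2}4\Big(1-\frac\beta2\Big)=\frac{n^2}4\Big(\frac{L^2}{T^2}-\frac1{2T}\Big).
\end{equation}
If also $\beta\to\bar\beta$ and $a_k\to\bar a_k$ for every $k$, which can be arranged along a subsequence, then
\begin{equation}\label{eq:lim}
\frac{|\cl A_1|-|\cl A_2|}{n\eps}\Rightarrow\sum_{k\ge1}\bar a_kQ_k+\Big(1-\frac{\bar\beta}2-\sum_{k\ge1}\bar a_k^2\Big)^{1/2}\cl N .
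\end{equation}
\end{Thm}

The square root is real. Indeed, $\beta=\sum_k\lambda_ka_k^2\le m/L+\sum_{k>m}a_k^2$ for every $m$, so $\bar\beta\le1-\sum\bar a_k^2$. If $\lambda_1T$ stays bounded, the variance has order $n^2$ (Lemma \ref{Lem:slow}); we do not identify the limit laws in that case.

\begin{Cor}\label{Cor:tori}
For the lazy walk on $\Z_N^d$, \eqref{eq:CLT} holds if $d\ge4$. If $d\in\{2,3\}$, the left side of \eqref{eq:CLT} converges in law to the non-Gaussian variable
\[
Z_d^{-1/2}\sum_{k\in\Z^d\setminus\{0\}}\frac{Q_k}{|k|^2},\qquad Z_d=\sum_{k\in\Z^d\setminus\{0\}}|k|^{-4}.
\]
For $d=2$, we have $\Var|\cl A_1|\sim\mathbf CN^4/(24\log^2N)$, where $\mathbf C=\sum_{m\ge0}(-1)^m(2m+1)^{-2}$.
\end{Cor}

For $d=3$ the limit is symmetric, with excess kurtosis $3Z_3^{-2}\sum_{k\ne0}|k|^{-8}\approx0.08$. This may explain why the simulations in \cite{Miller} looked normal.

\begin{Rem}
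The main factor $n^2\eps^2/4=\frac14\sum_{x,y}\rho(x,y)^2$ in \eqref{eq:var} corresponds to the constant in \cite{Miller}. The factor $1-\beta/2$ is an effect of discrete time and does not appear there. It tends to one for $d\le4$, but not for $d\ge5$. For the lazy hypercube, \eqref{eq:var} gives $3n/16$, whereas \cite{Miller} states $n/4$.

The lazy walk on the complete graph provides an elementary check. There the difference of the two painted volumes is a martingale. When a fraction $v\approx e^{-t/n}$ of the sites is unpainted, its next increment has variance about $v(1-v/2)$. The sum over $t$ is asymptotic to $3n/4$, in agreement with \eqref{eq:var}.
\end{Rem}

\section{Proofs of the main results}\label{Sec:proofs}

We first replace the painting by a statistic that only records which of finitely many pieces of the walks visit each site. The error is small in $L^2$, uniformly for large $n$. We then compute all cumulants of such statistics, and finally let the number of pieces grow. Until Section \ref{sec:crit} we assume $\eps\to0$.

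\subsection{Reduction}\label{sec:red}

Fix $\ell$ and take integers $0=t_0<t_1<\dots<t_\ell$. A \emph{leg} is the restriction of one of the two walks to an interval $[t_{i-1},t_i]$. Index the legs by $j=1,\dots,J=2\ell$, and write $j\sim j'$ if $j'$ directly follows $j$ on the same walk. Let $u_jT$ be the duration of leg $j$, and let $\psi_j(x)$ be the indicator that it avoids $x$. A \emph{leg statistic} is a sum
\[
S=\sum_{x\in V}\sum_{B\subset\{1,\dots,J\}}\alpha_B\prod_{j\in B}\psi_j(x)
\]
with real coefficients. Every function of $(\psi_j(x))_j$ has the form of the inner sum. With $u(B)=\sum_{j\in B}u_j$, define
\[
\phi(u)=\sum_B\alpha_Be^{-u(B)},\qquad b_j=-\partial_j\phi(u),\qquad \ms H_{jj'}=\partial_j\partial_{j'}\phi(u),
\]
and let $\ms u,\ms b$ be the diagonal matrices with entries $u_j,b_j$. Note that $\ms H_{jj}=b_j$. Put
\[
\Psi(w)=\sum_{B,B'}\alpha_B\alpha_{B'}e^{-u(B)-u(B')}\big(e^{wu(B\cap B')}-1\big)=\sum_{p\ge1}g_pw^p .
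\]
Here $p!\,g_p=\sum u_{j_1}\cdots u_{j_p}(\partial_{j_1}\cdots\partial_{j_p}\phi)^2\ge0$. In particular, $g_1=\sum u_jb_j^2$ and $2g_2=\tr(\ms u\ms H)^2$.

For $w\in[0,1]$, $\Psi(w)$ is the covariance of the summands at two sites in the following \emph{shock model} of Marshall and Olkin \cite{MO}. During a time $u_j$, and independently for each $j$, leg $j$ hits both sites together at rate $w$ and each site alone at rate $1-w$.

Finally, set
\[
\Theta(s)=\Psi\Big(\frac{2s}{1+s}\Big)-2g_1s-(4g_2-2g_1)s^2,\qquad
\gamma=\eps^{-2}\Av_y\Theta(\rho(x,y))-\beta g_1 .
\]
The terms subtracted in $\Theta$ form the Taylor polynomial of degree two. For any summable real sequence $(g_p)$ we have $|\Theta(s)|\le Cs^2\sum|g_p|$ on $[-1/3,1]$. So $\gamma$ is linear in $(g_p)$, and
\begin{equation}\label{eq:gamma}
|\gamma|\le C\sum_p|g_p|\quad\text{with an absolute constant }C.
\end{equation}

\begin{Pro}\label{Pro:cum}
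The variable $Y=(S-n\phi(u))/(n\eps)$ has mean $O(\eps)$. For $q\ge2$ its $q$-th cumulant is
\[
\kappa_q(Y)=2^{q-1}(q-1)!\,\tr(\ms u\ms H)^q\sum_ka_k^q+\gamma1_{\{q=2\}}+O(\eps).
\]
For fixed $q$ and $J$, the errors are uniform over bounded $\alpha_B$ and over $u_j$ in compact subsets of $(0,\infty)$.
\end{Pro}

The proof is in Section \ref{sec:mom} and does not use the rest of this subsection. By \eqref{eq:gamma}, the proposition implies
\begin{equation}\label{eq:L2}
\Var Y\le C\Psi(1)+O(\eps)\quad\text{with an absolute constant }C.
\end{equation}

Now fix an integer $K\ge2$, and take $\ell=K^2$ and $t_i=\lfloor iT/K\rfloor$. Divide time into the \emph{cells} $[0,t_1]$, $(t_1,t_2]$, \dots, $(t_\ell,\infty)$, and let $\iota(t)$ be the index of the cell containing $t$. Writing $\tau_x^i$ for the hitting time of $x$ by $X^i$, set
\[
D=|\cl A_1|-|\cl A_2|,\qquad D_K=\sum_x\sgn\big(\iota(\tau_x^2)-\iota(\tau^1_x)\big),\qquad \sgn0=0 .
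\]
Then $D_K$ is a leg statistic, and $\E D_K=\phi(u)=0$ by symmetry.

\begin{Lem}\label{Lem:red}
There is an absolute constant $C$ such that $\limsup_n(n\eps)^{-2}\E(D-D_K)^2\le C/K$.
\end{Lem}
\begin{proof}
The coins that decide ties contribute a term with second moment $n\sum_t\mu(t)^2\le1$, because $\mu(t)\le1/n$. We may discard it. What remains of $D-D_K$ is $\sum_xF(\tau_x^1,\tau_x^2)$, where $F(s,t)=\sgn(t-s)1_{\{\iota(s)=\iota(t)\}}$. Let $\bar F(s)=\sum_tF(s,t)\mu(t)$. Write the law of $(\tau^i_x,\tau^i_y)$ as $\mu\otimes\mu+\nu_{xy}$ and use the antisymmetry of $F$. The second moment becomes
\begin{equation}\label{eq:split}
2\Var\Big(\sum_x\bar F(\tau_x)\Big)+\sum_{x,y}\int\Cov\big(F(s,\tau_x),F(s',\tau_y)\big)\,\nu_{xy}(ds,ds').
\end{equation}

Each $F(s,\cdot)$ is a difference of indicators of two intervals inside one cell. We have $|\partial_sG_w(s,t)|\le|w|(1+s)e^{-s}$ for $s\ne t$, and the integral of $(1+s)e^{-s}$ over any rescaled cell is at most $C/K$. So by \eqref{eq:cov} the covariance in \eqref{eq:split} is at most $C(\omega(x,y)/K+\eps^2)$ in absolute value. The total variation bound of Lemma \ref{Lem:two} and \eqref{eq:rho} then bound the second term by $Cn^2\eps^2(K^{-1}+\eps)$.

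For the first term, note that $G_w(s,s)=2se^{-2s}\rho(x,y)+O(\rho(x,y)^2)$ uniformly in $s$. Since $\rho$ has zero row sums, \eqref{eq:cov} gives
\begin{equation}\label{eq:crude}
\Var\#\{x:\tau_x>t\}\le Cn^2\eps^2\quad\text{for all }t.
\end{equation}
If $(t_-,t_+]$ is the cell of $t$, with $t_-=-1$ for the first cell, then
\[
\sum_x\bar F(\tau_x)=\sum_t\mu(t)\big(\#\{x:t_-<\tau_x\le t-1\}-\#\{x:t<\tau_x\le t_+\}\big).
\]
Call $t$ bad if it lies in the first or last cell, or within $T/K^2$ of an end of its cell. The bad times have $\mu$-mass at most $C/K+o(1)$, and for them we use \eqref{eq:crude}. For every other $t$, each of the two counts is a leg statistic with $\phi=e^{-u_1}(1-e^{-u_2})$, where $u_1,u_2\in[K^{-2}/2,K]$ and $u_2\le2/K$. It has $\Psi(1)=\phi(1-\phi)\le2/K$. By \eqref{eq:L2} and Minkowski's inequality, the standard deviation of $\sum_x\bar F(\tau_x)$ is at most $n\eps(CK^{-1/2}+o(1))$.
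\end{proof}

\subsection{Computation of the moments}\label{sec:mom}

Fix $r\ge2$. Constants may now depend on $r$, $J$ and the bounds on $u_j,\alpha_B$. We use complex parameters in the polydisc
\[
\cl D=\{|\zeta_j|\le1/2,\ |\sigma_j|\le1\text{ for all }j,\ \ |\theta_{jj'}|\le1\text{ for all }j\sim j'\}.
\]
For sets $A_1,\dots,A_J$ of at most $r$ sites, put
\begin{equation}\label{eq:W}
\cl W=-\sum_j(u_j+\eps\sigma_j)\,c_{A_j}(\zeta_j)+\sum_{j\sim j'}\theta_{jj'}\big\langle k_{A_j}(\zeta_j),k_{A_{j'}}(\zeta_{j'})\big\rangle .
\end{equation}
The exponential of the first sum has the form of an avoidance probability for independent Poisson clouds of paths. The second sum accounts for the junctions between legs. By \eqref{eq:par},
\begin{equation}\label{eq:eta}
\eta_j(\zeta):=\big((1+\zeta/L)e^{-\zeta/L}\big)^{u_jT}=\exp(-\beta u_j\zeta^2/2)+O(\eps).
\end{equation}
For $h$ analytic on $\cl D$, define
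\[
\Lambda h=\prod_j\Big(\oint_{|\zeta_j|=1/2}\frac{d\zeta_j}{2\pi i}\,\eta_j(\zeta_j)\sum_{m=0}^r\zeta_j^{-m-1}\partial_{\sigma_j}^m\Big)\prod_{j\sim j'}(1+\partial_{\theta_{jj'}})\,h\,\Big|_{\sigma=\theta=0}.
\]
Cauchy's estimates give $|\Lambda h|\le C\sup_{\cl D}|h|$. The point of the next lemma is that $\Lambda$ does not depend on the sets $A_j$.

\begin{Lem}\label{Lem:Poisson}
We have $\PP(\text{leg $j$ avoids $A_j$ for every }j)=\Lambda e^{\cl W}+O(\eps^{r+1})$.
\end{Lem}
\begin{proof}
For each walk, the probability is $\langle1,\prod_jP_{A_j}^{u_jT}1\rangle$, with its legs taken in order. By Lemma \ref{Lem:eig}, keeping only the principal eigenspace of $P_{A_j}$ costs at most $e^{-u_j/\eps}$. Since $\langle1,f_A\rangle=1$, the main term for the two walks together is
\[
\prod_j\frac{(1+\zeta_{A_j}/L)^{u_jT}}{\|f_{A_j}\|^2}\prod_{j\sim j'}\Big(1+\big\langle k_{A_j}(\zeta_{A_j}),k_{A_{j'}}(\zeta_{A_{j'}})\big\rangle\Big).
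\]
As $\zeta_A=-\eps c_A(\zeta_A)$, we have $(1+\zeta_A/L)^{u_jT}=\eta_j(\zeta_A)e^{-u_jc_A(\zeta_A)}$. By Lemma \ref{Lem:eig} and the residue theorem, the main term equals
\[
\prod_j\Big(\oint\frac{d\zeta_j}{2\pi i}\,\frac{\eta_j(\zeta_j)e^{-u_jc_{A_j}(\zeta_j)}}{\zeta_j+\eps c_{A_j}(\zeta_j)}\Big)\prod_{j\sim j'}\Big(1+\big\langle k_{A_j}(\zeta_j),k_{A_{j'}}(\zeta_{j'})\big\rangle\Big).
\]
Now use $(\zeta+\eps c)^{-1}=\sum_{m=0}^r(-\eps c)^m\zeta^{-m-1}+O(\eps^{r+1})$, together with
\[
(-\eps c)^me^{-uc}=\partial_\sigma^me^{-(u+\eps\sigma)c}|_{\sigma=0},\qquad 1+s=(1+\partial_\theta)e^{\theta s}|_{\theta=0}.\qedhere
\]
\end{proof}

The following bound identifies the configurations that contribute.

\begin{Lem}\label{Lem:graph}
Let $\cl G$ be a connected loopless multigraph on $\{1,\dots,q\}$, $q\ge3$, with all degrees at least two. Then $\Av_{x\in V^q}\prod_{ii'\in\cl G}\omega(x_i,x_{i'})$ is $O(\eps^q)$ if $\cl G$ is a simple cycle, and $O(\eps^{q+1})$ otherwise.
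\end{Lem}
\begin{proof}
List the vertices of a shortest cycle in order, a double edge counting as a cycle. Continue the list so that each new vertex has an earlier neighbor, and average out the variables in reverse order. By \eqref{eq:rho}, $\omega\le2$ and Cauchy--Schwarz, a vertex with one edge to earlier vertices gives a factor $O(\eps)$. A vertex with at least two such edges gives $O(\eps^2)$. The last vertex of the cycle and the last vertex of the list are both of the second kind. They are distinct unless the shortest cycle spans $\cl G$, in which case it is all of $\cl G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pro:cum}]
By changing $\alpha_\emptyset$ we may assume $\phi(u)=0$. For $q\le r$ and $x\in V^q$, let
\[
\Phi(x)=\sum_{B_1,\dots,B_q}\alpha_{B_1}\cdots\alpha_{B_q}\,e^{\cl W},\qquad M_q=\Av_x\Phi(x),
\]
where $\cl W$ is formed with $A_j=\{x_i:j\in B_i\}$. By Lemma \ref{Lem:Poisson},
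\begin{equation}\label{eq:mom}
\E Y^q=\Lambda[\eps^{-q}M_q]+O(\eps).
\end{equation}
Let $\cl K_q$ be the cumulants associated with the sequence $(M_q)$. We estimate them uniformly on $\cl D$. Since $c_{\{x\}}=1/\rho_\zeta(x,x)$, formula \eqref{eq:diag} gives
\begin{equation}\label{eq:K1}
\eps^{-1}\cl K_1=-\sum_jb_j\Big(\sigma_j+u_j\zeta_j\sum_k\frac{a_k^2}{1+\zeta_ja_k}\Big)+O(\eps).
\end{equation}
Let $\ms a_k$ be the diagonal matrix with entries $a_k/(1+\zeta_ja_k)$, $1\le j\le J$. Parts 1--3 prove that for $2\le q\le r$,
\begin{equation}\label{eq:Kq}
\eps^{-q}\cl K_q=\frac{(q-1)!}2\sum_k\Big[\tr\big(\ms a_k(2\ms u\ms H-\ms b)\big)^q-\tr(-\ms a_k\ms b)^q\Big]+(\gamma+\beta g_1)1_{\{q=2\}}+O(\eps).
\end{equation}

\medskip\noindent\emph{Part 1: only cycles contribute when $q\ge3$.} We use an expansion of Mayer type. The exponent $\cl W$ is built from the matrices $\rho_{\zeta_j}[A_j]$ and $(\rho_{\zeta_j}*\rho_{\zeta_{j'}})[A_j,A_{j'}]$, because
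\[
\langle k_{A_j},k_{A_{j'}}\rangle=e_{A_j}^\top(\rho_{\zeta_j}*\rho_{\zeta_{j'}})[A_j,A_{j'}]\,e_{A_{j'}} .
\]
Given a partition $\cl P$ of $\{1,\dots,q\}$, index these matrices instead by the formal disjoint unions over $I\in\cl P$ of the sets $\{x_i:i\in I,\ j\in B_i\}$. Multiply every entry between two different blocks $I,I'$ by a complex variable $z_{II'}=z_{I'I}$. This turns $\Phi(x)$ into a function $\Phi_{\cl P}(x;z)$.

Let $\omega_{II'}=\max_{i\in I,i'\in I'}\omega(x_i,x_{i'})$. By Lemma \ref{Lem:inv}, the modified $\rho_{\zeta_j}[A_j]$ is its block-diagonal part times the sum of the identity and an off-block matrix with entries $O(|z_{II'}|\omega_{II'})$. The inverse of the block-diagonal part maps $\one$ to a bounded vector. Also, $|\rho_\zeta*\rho_{\zeta'}|\le4\eps\omega$. Hence there is a constant $\delta\in(0,1)$ such that, for every $x\in V^q$, the function $\Phi_{\cl P}(x;\cdot)$ is analytic and bounded by $C$ on the polydisc $|z_{II'}|\le2\delta/\omega_{II'}$.

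Call $i,i'$ close if $\omega(x_i,x_{i'})>\delta$. The components of the closeness graph form the partition $\cl P$ exactly when every block is connected and every $\omega_{II'}\le\delta$. In that case different blocks carry different sites, so $\Phi(x)=\Phi_{\cl P}(x;\one)$.

On functions $h$ of one variable $z_{II'}$, define
\[
\ms D_0h=h(0),\qquad\ms D_1h=h'(0),\qquad\ms D_2h=1_{\{\omega_{II'}\le\delta\}}h(1)-h(0)-h'(0).
\]
Then $|\ms D_mh|\le C\omega_{II'}^m\sup|h|$, with the supremum over the disc above. For $m=2$ this is Taylor's bound if $\omega_{II'}\le\delta$, and follows from the cases $m=0,1$ otherwise. Expanding $\prod_{\{I,I'\}}(\ms D_0+\ms D_1+\ms D_2)$ gives
\begin{equation}\label{eq:Mayer}
M_q=\sum_{\cl P}\sum_\Gamma\Av_x\Big[1_{\{\text{every block is connected}\}}\,\ms D_\Gamma\Phi_{\cl P}(x)\Big].
\end{equation}
Here $\Gamma$ ranges over multigraphs on $\cl P$ with multiplicities $m\in\{0,1,2\}$, and $\ms D_\Gamma$ applies the corresponding $\ms D_m$ in each variable.

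If all variables $z_{II'}$ between two groups of blocks vanish, then $\cl W$ is additive over the groups and $\Phi_{\cl P}$ factorizes. Each term of \eqref{eq:Mayer} therefore factorizes over the components of $\Gamma$. By the moment--cumulant relation, $\cl K_q$ is the sum of the terms with $\Gamma$ connected.

Suppose that a singleton block $\{i\}$ has degree one in $\Gamma$. The integrand is then linear in the entries $\rho_{\zeta_j}(x_i,x_{i'})$ and $\rho_{\zeta_j}*\rho_{\zeta_{j'}}(x_i,x_{i'})$, $i'\ne i$. The coefficients do not depend on $x_i$, since the diagonal entries are constant and no indicator involves $x_i$. Such a term vanishes on averaging over $x_i$.

In each remaining term, bound the indicator that a block is connected by $C\sum\prod\omega^2$, summing over its spanning trees. Bound each $\omega_{II'}^m$, $m\ge1$, by a sum over pairs of endpoints. This produces finitely many multigraphs as in Lemma \ref{Lem:graph}. The term is thus $O(\eps^{q+1})$, unless all blocks are singletons and $\Gamma$ is a simple cycle.

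\medskip\noindent\emph{Part 2: the cycles.} There are $(q-1)!/2$ of them. For each we need the coefficient in $\Phi_{\cl P}$ of the product of the variables $z$ along the cycle. Replace $\rho_{\zeta_j}(x,x)$ by $1$, and replace $\eps\sigma_j$ and all entries of $\rho_{\zeta_j}*\rho_{\zeta_{j'}}$ by $0$. This changes the coefficient by $O(\eps\prod\omega)$, whose average is $O(\eps^{q+1})$. The exponent becomes
\[
-\sum_ju_j\one^\top(I+O_j)^{-1}\one=-\sum_iu(B_i)+\sum_ju_j\sum_{m\ge1}(-1)^{m-1}\one^\top O_j^m\one ,
\]
where $O_j$ is the off-diagonal matrix on $\{i:j\in B_i\}$ with entries $z_{ii'}\rho_{\zeta_j}(x_i,x_{i'})$.

In its exponential, the terms that use each edge of the cycle exactly once arise as follows. Cut the cycle at a non-empty set of vertices, and give each resulting arc a label $j$ and one of two directions. An arc with label $j$ contributes $2u_j$, a factor $\rho_{\zeta_j}$ for each edge, and a factor $-1$ for each interior vertex. All its vertices $i$ must satisfy $j\in B_i$. The sum over $B_i$ therefore gives $b_j$ at an interior vertex, and $\ms H_{jj'}$ at a cut between labels $j$ and $j'$.

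If the edges have labels $j_1,\dots,j_q$, the average of the product of kernels is $\eps^q\sum_k\prod_ma_k/(1+\zeta_{j_m}a_k)$. Summing over labels and all sets of cuts gives the first trace in \eqref{eq:Kq}. The second trace removes the empty set of cuts. This proves \eqref{eq:Kq} for $q\ge3$.

\medskip\noindent\emph{Part 3: the case $q=2$.} Here $\cl K_2=\Av_{x,y}(\Phi(x,y)-M_1^2)$. We have the explicit formulas
\[
c_{\{x,y\}}=\frac2{\rho_\zeta(x,x)+\rho_\zeta(x,y)},\qquad
k_{\{x,y\}}=\frac{\rho_\zeta(\cdot,x)+\rho_\zeta(\cdot,y)}{\rho_\zeta(x,x)+\rho_\zeta(x,y)},
\]
valid also for $x=y$. The denominators have real part at least $1/2$. So $\Phi(x,y)-M_1^2$ is a smooth function, with bounded derivatives, of the cross entries $s_j=\rho_{\zeta_j}(x,y)$ and $\rho_{\zeta_j}*\rho_{\zeta_{j'}}(x,y)$, the diagonal entries, and $\eps\sigma$. It vanishes when all cross entries do. Its linear part in the cross entries averages to zero. In the rest, the replacements of Part 2 cost $O(\eps\omega(x,y)^2)$. We are left with the nonlinear part of
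\[
\sum_{B,B'}\alpha_B\alpha_{B'}e^{-u(B)-u(B')}\Big(\exp\Big\{\sum_{j\in B\cap B'}\frac{2u_js_j}{1+s_j}\Big\}-1\Big).
\]
The quadratic part is $2\sum_{j,j'}u_ju_{j'}\ms H_{jj'}^2s_js_{j'}-2\sum_ju_jb_j^2s_j^2$. Its average gives the traces in \eqref{eq:Kq}, since $\ms H_{jj}=b_j$. The remainder vanishes to third order, so replacing each $s_j$ in it by $\rho(x,y)$ again costs $O(\eps\omega(x,y)^2)$. It then equals $\Theta(\rho(x,y))$. This completes the proof of \eqref{eq:Kq}.

\medskip\noindent\emph{Part 4: evaluation of the mixture.} We work with formal power series in $v$ up to order $r$. By \eqref{eq:K1} and \eqref{eq:Kq}, the coefficients of $\sum_q\eps^{-q}M_qv^q/q!$ agree up to $O(\eps)$ with those of
\[
\exp\Big(-v\sum_jb_j\sigma_j+\frac{(\gamma+\beta g_1)v^2}2+\sum_k\Xi_k\Big),
\]
where
\[
\Xi_k=-\frac12\log\frac{\det(I+v\ms a_k\ms b-2v\ms a_k\ms u\ms H)}{\det(I+v\ms a_k\ms b)}
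-v\tr(\ms a_k\ms u\ms H)-v\sum_j\frac{u_jb_j\zeta_ja_k^2}{1+\zeta_ja_k}.
\]
Because $\ms H_{jj}=b_j$, the last two terms add up to $-va_k\tr(\ms u\ms H)$.

Now apply $\Lambda$. The derivative $\partial_{\sigma_j}^m$ produces $(-vb_j)^m$, and the contour integral extracts the $m$-th Taylor coefficient in $\zeta_j$. So $\Lambda$ multiplies by $\prod_j\eta_j(\zeta_j)$, sets $\sigma=0$, and substitutes $\zeta_j=-vb_j$. By \eqref{eq:eta}, the factors $\eta_j$ become $\exp(-\beta g_1v^2/2)$, up to $O(\eps)$ in each coefficient. After the substitution, $I+v\ms a_k\ms b=\ms a_k/a_k$ for $k<n$, so the ratio of determinants is $\det(I-2va_k\ms u\ms H)$. In view of \eqref{eq:mom}, the cumulant series of $Y$ agrees, up to $O(\eps)$ in each coefficient, with
\[
\frac{\gamma v^2}2-\sum_k\Big(\frac12\log\det(I-2va_k\ms u\ms H)+va_k\tr(\ms u\ms H)\Big)
=\frac{\gamma v^2}2+\sum_{q\ge2}\frac{(2v)^q}{2q}\tr(\ms u\ms H)^q\sum_ka_k^q .
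\]
Since $r$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of the limit theorem}

\begin{proof}[Proof of Theorem \ref{Thm:lim}]
By \eqref{eq:par}, $\eps\to0$. It suffices to prove both claims along subsequences on which $\beta$ and all $a_k$ converge. Apply Proposition \ref{Pro:cum} to $D_K$. Since $u_j\to1/K$, we may evaluate its formula at $u_j=1/K$, at a cost $o(1)$. Denote the resulting $\Psi,\gamma$ by $\Psi_K,\gamma_K$.

We first find $\gamma_K$ for large $K$. As $K\to\infty$, $\Psi_K(w)$ tends to the covariance of the colors $\pm1$ of two sites in the shock model run for all time. The first shock hits both sites with probability $w/(2-w)$, and then the colors agree. Otherwise the colors are independent. Hence
\[
\Psi_K(w)\to\frac w{2-w}=\sum_{p\ge1}2^{-p}w^p,\qquad0\le w\le1 .
\]
The coefficients are non-negative and the convergence includes $w=1$. By the continuity theorem for generating functions and Scheff\'e's lemma, the coefficients converge in $\ell^1$. For the limit we have $\Psi(2s/(1+s))=s$, so $\Theta=0$ and $\gamma=-\beta/2$. By \eqref{eq:gamma},
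\begin{equation}\label{eq:gK}
\lim_{K\to\infty}\limsup_n|\gamma_K+\beta/2|=0 .
\end{equation}

Next we identify the traces. If $u_i,u_i'$ denote the rescaled durations of the legs of $X^1,X^2$, then
\[
\phi=\sum_{i=1}^{K^2}e^{-\sum_{m<i}(u_m+u'_m)}\big(e^{-u_i'}-e^{-u_i}\big).
\]
Let $\xi$ be the vector of increments, over the intervals $[(i-1)/K,i/K]$, of the independent Brownian motions $(W-W')/\sqrt2$ and $(W+W')/\sqrt2$. Differentiating $\phi$ twice in the direction $\xi$ gives
\[
Q^{(K)}:=\xi^\top\ms H\xi=2\sum_{i=1}^{K^2}e^{-(2i-1)/K}\big(W_{(i-1)/K}+W_{i/K}\big)\big(W'_{i/K}-W'_{(i-1)/K}\big).
\]
This Gaussian quadratic form has cumulants $2^{q-1}(q-1)!\tr(\ms u\ms H)^q$. Conditioning on $W$ shows that $Q^{(K)}\to Q$ in $L^2$. In the second Wiener chaos, $L^2$ convergence implies convergence of all moments, and the $q$-th cumulant is $O(C^qq!)$; see \cite[Chapters 5 and 6]{Janson}.

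Pass to a further subsequence on which $\gamma_K\to\bar\gamma_K$ for each $K$. Since $a_k\le k^{-1/2}$, we have $\sum a_k^q\to\sum\bar a_k^q$ for $q\ge3$. The cumulants of the centered variable $D_K/(n\eps)$ therefore converge to
\[
\Var Q^{(K)}+\bar\gamma_K\quad(q=2),\qquad\kappa_q(Q^{(K)})\sum_k\bar a_k^q\quad(q\ge3).
\]
These are $O(C^qq!)$, so they determine a law, and $D_K/(n\eps)$ converges to it. As $K\to\infty$, by \eqref{eq:gK}, they tend to $1-\bar\beta/2$ and $\kappa_q(Q)\sum\bar a_k^q$. These are the cumulants of the right side of \eqref{eq:lim}, whose law is likewise determined by its moments. Lemma \ref{Lem:red} and \cite[Theorem 3.2]{Bill} give \eqref{eq:lim}. The same lemma and the triangle inequality give $\E D^2/(n\eps)^2\to1-\bar\beta/2$. As $|\cl A_1|=(n+D)/2$, this is \eqref{eq:var}.
\end{proof}

\subsection{Proof of the criterion for normality}\label{sec:crit}

It remains to treat chains whose relaxation time is comparable with the hitting time.

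\begin{Lem}\label{Lem:slow}
If $\lambda_1T$ is bounded, then $\liminf n^{-2}\Var|\cl A_1|>0$.
\end{Lem}
\begin{proof}
Constants here depend on the bound for $\lambda_1T$. Changing the sign of $\chi_1$ if necessary, the set $V_+=\{\chi_1>0\}$ has at most $n/2$ sites. We have $\langle\chi_1^+,P\chi_1^+\rangle\ge(1-\lambda_1)\|\chi_1^+\|^2$. So the walk killed outside $V_+$ has a principal eigenvalue $1-\lambda\ge1-\lambda_1$, with an eigenfunction $f\ge0$ of norm one. By \eqref{eq:mix} and $L\le T$, we get $f\le\sqrt2(1-\lambda)^{-\lceil L\rceil}\le C$ for large $n$. Hence
\[
\cl Z_t=f(X_0^1)f(X_t^1)(1-\lambda)^{-t}1_{\{X^1_0,\dots,X_t^1\in V_+\}}
\]
is a martingale of mean one with $0\le\cl Z_t\le Ce^{Ct/T}$.

Let $F_0(s)=\PP(\tau_x<s)+\frac12\PP(\tau_x=s)$, so that $\E[\,|\cl A_2|\mid X^1]=\sum_xF_0(\tau_x^1)$. For $\delta\in(0,1/4]$, let $\PP'$ have density $\cl Z_m$ with respect to $\PP$, where $m=\lceil4T/\delta\rceil$. Under $\PP'$, every $x\notin V_+$ has $\tau^1_x>m$, and so $F_0(\tau_x^1)\ge1-\delta/4$ by Markov's inequality.

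For any $x$, the event $\{F_0(\tau_x^1)\le\delta\}$ has the form $\{\tau^1_x\le s\}$ and has $\PP$-probability at most $2\delta\le1/2$. Markov's inequality gives $s\le2T$. By the martingale property, its $\PP'$-probability is at most $C\delta$, with $C$ independent of $\delta$. Fix $\delta$ with $C\delta\le1/2$. Then $\E'F_0(\tau_x^1)\ge\delta/2$ for all $x$, and
\[
n^{-1}\E'|\cl A_2|\ge\tfrac12(1-\delta/4)+\delta/4=\tfrac12+\delta/8 .
\]
Thus $\Cov(\cl Z_m,|\cl A_2|)\ge\delta n/8$. Since $\cl Z_m$ is bounded, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:CLT}]
If $a_1\to0$, then $\lambda_1T\to\infty$ by \eqref{eq:par}, and all $\bar a_k$ vanish. Theorem \ref{Thm:lim} gives \eqref{eq:CLT} along every subsequence on which $\beta$ converges, and hence along the full sequence.

Otherwise, take a subsequence on which $\eps$, $\beta$ and all $a_k$ converge, with $\bar a_1>0$. If $\eps\to0$, Theorem \ref{Thm:lim} applies. The limit in \eqref{eq:lim} has fourth cumulant $3\sum\bar a_k^4>0$, so it is not normal. If $\eps$ has a positive limit, then $\lambda_1T$ is bounded. By Lemma \ref{Lem:slow} the left side of \eqref{eq:CLT} is then uniformly bounded, and cannot converge to $\cl N$.
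\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:tori}]
The positive eigenvalues are $d^{-1}\sum_{i=1}^d\sin^2(\pi k_i/N)$, for nonzero integer vectors $k\in(-N/2,N/2]^d$. They are comparable with $|k|^2/N^2$, and their inverses are $dN^2/(\pi^2|k|^2)+O(1)$.

For $d\ge4$ the series $\sum|k|^{-4}$ diverges, so \eqref{eq:crit} holds. For $d\in\{2,3\}$, dominated convergence gives $L^2\sim d^2Z_dN^4/\pi^4$. Moreover, $T\sim(4/\pi)N^2\log N$ for $d=2$, and $T$ has order $N^3$ for $d=3$. So $\lambda_1T\to\infty$ and $\bar\beta=0$. The limits $\bar a_k$ are the numbers $Z_d^{-1/2}|k|^{-2}$, whose squares sum to one. Theorem \ref{Thm:lim} now gives the limit law. For $d=2$ it also gives
\[
\Var|\cl A_1|\sim\frac{Z_2N^4}{16\pi^2\log^2N},
\]
and $Z_2=4\cdot\frac{\pi^2}6\cdot\mathbf C$ by Jacobi's two-square formula.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} D. Aldous and M. Brown. Inequalities for rare events in time-reversible Markov chains I. In \emph{Stochastic Inequalities}, IMS Lecture Notes 22, 1--16, 1992.
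\bibitem{AF} D. Aldous and J. A. Fill. \emph{Reversible Markov Chains and Random Walks on Graphs}. Unfinished monograph, 2002.
\bibitem{Baccara} M. Baccara. On the range of competing random walks. arXiv:2607.02406, 2026.
\bibitem{Bai} S. Bai. Limit theorems for conservative flows on multiple stochastic integrals. arXiv:2005.07789, 2020.
\bibitem{BHT} N. Berestycki, J. Hermon and L. Teyssier. On the universality of fluctuations for the cover time. arXiv:2202.02255, 2022.
\bibitem{Bill} P. Billingsley. \emph{Convergence of Probability Measures}, 2nd edition. Wiley, 1999.
\bibitem{BH} M. J. A. M. Brummelhuis and H. J. Hilhorst. Covering of a finite lattice by a random walk. \emph{Physica A}, 176:387--408, 1991.
\bibitem{DK} P. Dey and D. Kim. Fluctuation results for size of the vacant set for random walks on discrete torus. arXiv:2108.06450, 2021.
\bibitem{Dicker} L. Dicker. \emph{Coloring a $d\ge3$ dimensional lattice with two independent random walks}. Master's thesis, University of Pennsylvania, 2006.
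\bibitem{GLSH} S. R. Gomes Jr., L. S. Lucena, L. R. da Silva and H. J. Hilhorst. Coloring of a one-dimensional lattice by two independent random walkers. \emph{Physica A}, 225:81--88, 1996.
\bibitem{Janson} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{MO} A. W. Marshall and I. Olkin. A multivariate exponential distribution. \emph{J. Amer. Statist. Assoc.}, 62:30--44, 1967.
\bibitem{Miller} J. Miller. Painting a graph with competing random walks. \emph{Ann. Probab.}, 41(2):636--670, 2013.
\bibitem{Sznitman} A.-S. Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math.}, 171:2039--2087, 2010.
\end{thebibliography}
\end{document}
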